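\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\msym}{\mu_{\rm sym}}

\begin{document}
\begin{center}
{\bf\large The Lane--Emden equation for the fractional Hardy operator:\\
Isolated singularities, rigidity and early symmetry breaking}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the isolated singularities of positive solutions of
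$$(-\Delta)^su+\frac{\mu}{|x|^{2s}}u=u^p\quad\text{in }B_1\setminus\{0\}\subset\R^N$$
for all $N\ge2$, $s\in(0,1)$, $1<p<\frac{N+2s}{N-2s}$ and all $\mu$ down to the critical Hardy constant. In the strongly singular regime the blow-up converges to a single homogeneous solution. For $s=1$, by a theorem of Bidaut-V\'eron and V\'eron, these solutions are radial exactly up to the first bifurcation value of $\mu$. We show that for $s<1$ this rule depends on $p$. It fails on an explicit interval of exponents for every $N$ and $s$, and it holds under an explicit spectral condition. In high dimensions the two ranges meet at the new exponent $p\approx1+\frac{4s}{(1+s)N}$. For homogeneous solutions of least energy we give a necessary and sufficient condition in all dimensions.
\end{abstract}

\noindent{\small{\bf AMS Subject Classifications}: 35R11; 35J75; 35B40; 35B06.}

\tableofcontents

\section{Introduction}

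A potential with the same scaling as the diffusion can change both the rate and the shape of an isolated singularity. In the nonlocal setting the basic example is the fractional Hardy operator
$$\cL^s_\mu=(-\Delta)^s+\mu|x|^{-2s},\qquad s\in(0,1),\quad N\ge2 .$$
Chen and Weth \cite{CW} determined its fundamental solution and studied the singular solutions of the linear Poisson problem. Here we treat the nonlinear problem
\begin{equation}\label{eq}
\cL^s_\mu u=u^p\quad\text{in }B_1\setminus\{0\},\qquad 1<p<p_S:=\frac{N+2s}{N-2s}.
\end{equation}
A \emph{positive solution} is a function $u\in L^\infty_{loc}(B_1\setminus\{0\})\cap L^1(\R^N,\frac{dx}{1+|x|^{N+2s}})$ with $u\ge0$, $u\not\equiv0$, which satisfies \eqref{eq} in the sense of distributions. By interior regularity \cite{Sil} and the strong maximum principle, $u$ is then smooth and positive in $B_1\setminus\{0\}$.

We first recall the linear rates from \cite[Section 2]{CW}. Put $\kappa=\frac{N-2s}2$. For $\tau\in(-N,2s)$ and $x\neq 0$,
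$$(-\Delta)^s|x|^\tau=c_s(\tau)|x|^{\tau-2s},\qquad
c_s(\tau)=4^s\frac{\Gamma(\frac{N+\tau}2)\Gamma(\frac{2s-\tau}2)}{\Gamma(-\frac\tau2)\Gamma(\frac{N-2s+\tau}2)}.$$
The function $c_s$ is strictly concave, symmetric about $-\kappa$, and tends to $-\infty$ at both ends. We always assume $\mu\ge\mu_0:=-c_s(-\kappa)$. Then $c_s(\tau)=-\mu$ has the roots $-\kappa\pm\nu$ with $\nu=\nu(\mu)\ge0$, and $\cL^s_\mu$ annihilates, away from the origin,
$$\Gamma_\mu=|x|^{-\kappa+\nu}\qquad\text{and}\qquad
\Phi_\mu=\begin{cases}|x|^{-\kappa-\nu}&\text{if }\mu>\mu_0,\\ -|x|^{-\kappa}\ln|x|&\text{if }\mu=\mu_0.\end{cases}$$
The nonlinearity has its own rate $|x|^{-\beta}$. We set
$$\beta=\frac{2s}{p-1},\qquad b=\beta-\kappa>0,\qquad
\mu_1=\begin{cases}-c_s(-\beta)&\text{if }\beta<N,\\+\infty&\text{if }\beta\ge N,\end{cases}$$
so that $\mu-\mu_1$ has the sign of $\nu-b$. Suppose that $\beta<N$, that is, $p>1+\frac{2s}N$. A \emph{profile} is a smooth function $\omega>0$ on $\Sp=\Sp^{N-1}$ such that $|x|^{-\beta}\omega(x/|x|)$ solves $\cL^s_\mu u=u^p$ in $\R^N\setminus\{0\}$. For $\mu>\mu_1$ the constant $(\mu-\mu_1)^{1/(p-1)}$ is a profile. Our first result covers all admissible parameters.

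\begin{theorem}\label{thmA}
Let $\mu\ge\mu_0$, $1<p<p_S$, and let $u$ be a positive solution of \eqref{eq}. Then either $u/\Gamma_\mu$ has a finite positive limit at the origin, or the following holds.
\begin{enumerate}
\item[(i)] If $\mu<\mu_1$, then $u/\Phi_\mu$ has a finite positive limit at the origin.
\item[(ii)] If $\mu=\mu_1$, then
$\displaystyle\lim_{x\to0}|x|^\beta\bigl|\ln|x|\bigr|^{\frac1{p-1}}u(x)=\Bigl(\frac{c_s'(-\beta)}{p-1}\Bigr)^{\frac1{p-1}}$.
\item[(iii)] If $\mu>\mu_1$, there is a profile $\omega$ with $r^\beta u(r\,\cdot)\to\omega$ uniformly on $\Sp$ as $r\to0$.
\end{enumerate}
\end{theorem}

The main question is now whether the profile in (iii) must be constant. If $Y$ is a spherical harmonic of degree $m$, Bochner's relation and the formula for $c_s$ in dimension $N+2m$ give $(-\Delta)^s(|x|^{-\beta}Y)=L(m)|x|^{-\beta-2s}Y$, where
\begin{equation}\label{L}
L(m)=4^s\frac{\Gamma(\frac{m+\beta+2s}2)\,\Gamma(\frac{m+N-\beta}2)}{\Gamma(\frac{m+\beta}2)\,\Gamma(\frac{m+N-\beta-2s}2)},\qquad L(0)=-\mu_1 .
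\end{equation}
As $\mu$ increases, the linearization at the constant profile first degenerates at
$$\mu_*=\mu_1+\frac{L(1)-L(0)}{p-1}.$$
In the local case $s=1$, Bidaut-V\'eron and V\'eron \cite{BVV}, refining Gidas and Spruck \cite{GS}, proved that for every subcritical $p$ all profiles are constant if $\mu\le\mu_*$, and this is optimal. We obtain the following fractional counterpart.

\begin{theorem}\label{thmB}
Let $1+\frac{2s}N<p<p_S$ and $\mu>\mu_1$. The constant is the only profile in each of these cases:
\begin{enumerate}
\item[(i)] $\mu\le0$;
\item[(ii)] $\mu\le\mu_*$, and the explicit condition \eqref{R} on $(N,s,p)$ holds.
\end{enumerate}
Condition \eqref{R} holds whenever
\begin{equation}\label{range}
\frac{10}s\le b\le\frac{sN}2-\frac{10}s .
\end{equation}
For any given $N\ge2$ and $p>1+\frac2N$ with $(N-2)p<N+2$, it also holds for all $s$ close to $1$.
\end{theorem}

One might expect that \eqref{R} is only a technical restriction. Our last theorem shows that, without some condition on $p$, the conclusion is false for every $N$ and every $s<1$. We say that a profile has \emph{least energy} if it minimizes the quotient \eqref{quot} below. Such profiles exist for all $\mu>\mu_1$.

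\begin{theorem}\label{thmC}
Let $1+\frac{2s}N<p<p_S$. There is $\msym\in(\mu_1,\mu_*]$ such that least energy profiles are constant for $\mu_1<\mu<\msym$ and nonconstant for $\mu>\msym$. Moreover:
\begin{enumerate}
\item[(i)] $\msym=\mu_*$ if and only if
\begin{equation}\label{G}
\frac{L(2)-L(1)}{L(1)-L(0)}\ \ge\ \frac{(N-1)p}{N+p}.
\end{equation}
\item[(ii)] $\msym<\mu_*$ if $2b\ge s(N+1)+1$, that is, on the nonempty interval
$$1+\frac{2s}N<p\le1+\frac{4s}{(1+s)N+1-s}.$$
\item[(iii)] $(\msym-\mu_1)/(\mu_*-\mu_1)\to0$ as $p\downarrow1+\frac{2s}N$.
\end{enumerate}
\end{theorem}

In case (ii), singularities which are not asymptotically radial thus appear before any bifurcation takes place. The following corollary is immediate from the three theorems, since there $b=\frac{aN}2+s$.

\begin{corollary}
Fix $s,a\in(0,1)$, let $p=1+\frac{4s}{(1+a)N}$, and let $N$ be sufficiently large. If $a<s$, all positive solutions of \eqref{eq} are asymptotically radial at the origin if and only if $\mu\le\mu_*$. If $a>s$, nonradial homogeneous solutions exist already for some $\mu<\mu_*$.
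\end{corollary}

\begin{remark}
(i) Both phenomena occur for $\sqrt{-\Delta}+\mu/|x|$ in $\R^3$. The threshold $\mu_*$ is sharp for $p$ near $5/3$ (Remark~\ref{ex}), while symmetry breaks earlier for $4/3<p\le7/5$.

(ii) Theorems~\ref{thmA} and \ref{thmC}(i) leave no parameters open, but for profiles of arbitrary energy we do not have a necessary and sufficient condition. The parameter $b$ ranges over $(0,\frac N2+s)$. Condition \eqref{range} and Theorem~\ref{thmC}(ii) decide whether $\mu_*$ is sharp except in two intervals, each of length at most $\frac{10}s+1$. The range \eqref{range} is nonempty only if $N\ge40/s^2$. Outside the cases listed in Theorem~\ref{thmB}, condition \eqref{R} has to be checked directly. We do not know whether \eqref{G} alone excludes all nonconstant profiles for $\mu\le\mu_*$.
\end{remark}

Let us compare these results with earlier work. For $\mu=0$, isolated singularities were studied by Chen and Quaas \cite{CQ} below the Serrin exponent, by Yang and Zou \cite{YZ1,YZ2} between the Serrin and Sobolev exponents, and in \cite{CJSX} for $p=p_S$. For the Serrin exponent see \cite{LX} and the references there. Chen and V\'eron \cite{CV} described the limit sets of blow-ups by an energy method, which we also use. With the Hardy potential, existence and nonexistence are treated in \cite{F}, and the asymptotics of finite energy solutions in \cite{FF}. We are not aware of an earlier classification of the strong singularities of \eqref{eq} for $\mu\ne0$. Since profiles can now form continua, uniqueness of the limit requires the method of Simon \cite{Sim}, as in \cite{BVV}.

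For $s=\frac12$, $p=1+\frac2N$ and $N\ge3$, the profile equation is a nonlinear Steklov problem on the ball, for which Gu and Li \cite{GL} proved sharp rigidity. Our proof of Theorem~\ref{thmB}(ii) is different. It starts from the multiplier of the heat flow method of Bakry and \'Emery \cite{BE}. The new step is to write the profile operator as a superposition of resolvents, and to bound the cubic term of each resolvent by a \emph{quadratic} form which vanishes on first harmonics. A related use of subordination occurs in \cite{ISV}. In Theorem~\ref{thmC} we compare eigenvalues with those of the sharp Sobolev inequality, as was done for conformal operators in \cite{Be,DZ}. Symmetry breaking for the fractional Caffarelli--Kohn--Nirenberg inequality \cite{ADG} is a related but different problem.

In Section~\ref{s2} we study the profile operator. Theorems~\ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections~\ref{s3}, \ref{s4} and \ref{s5}. The appendix contains the gradient inequality used in Section~\ref{s3}.

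\medskip\noindent{\bf Notation.} We put $d=N-1$, $k_0=\frac{N-2}2$ and $\lambda_m=m(m+N-2)$, so that $\lambda_1=d$. The sphere $\Sp$ carries its normalized measure, and $f_m$ is the component of degree $m$ of a function $f$ on $\Sp$. We write $f\asymp g$ if $f/g$ lies between positive constants.

\section{The profile operator and the extension problem}\label{s2}

Let $\beta<N$, and define $B$ on $[0,\infty)$ by
$$B\bigl(m(m+N-2)\bigr)=L(m)-L(0)\qquad\text{for real }m\ge0 .$$
Profiles are the smooth positive solutions of
\begin{equation}\label{prof}
A\omega=\omega^p\ \text{ on }\Sp,\qquad A=a_0+B(-\Delta_\Sp),\quad a_0=\mu-\mu_1 .
\end{equation}
By Stirling's formula, $B(\lambda)\sim\lambda^s$ and $B'(\lambda)\sim s\lambda^{s-1}$ as $\lambda\to\infty$, and $A$ is an elliptic pseudodifferential operator of order $2s$. With $k=m+k_0=\sqrt{\lambda+k_0^2}$, formula \eqref{L} reads
\begin{equation}\label{Lk}
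L=4^s\prod_\pm\frac{\Gamma(\frac{k+1+s\pm b}2)}{\Gamma(\frac{k+1-s\pm b}2)}.
\end{equation}

\begin{lemma}\label{cbf}
There is a nonzero measure $\mathfrak m\ge0$ on $(0,\infty)$ with $\int\frac{d\mathfrak m}{1+\tau}<\infty$ and
$$B(\lambda)=\int\frac{\lambda}{\lambda+\tau}\,d\mathfrak m(\tau).$$
\end{lemma}

\begin{proof}
Let $\operatorname{Im}\lambda>0$, so that $k$ lies in the open first quadrant. By Euler's product formula, $L$ is a limit of positive multiples of the products $\prod_\pm\prod_{j=0}^n\frac{k+2j+1-s\pm b}{k+2j+1+s\pm b}$. The argument of each factor is the angle under which a real interval is seen from $k$. Hence
$$\arg L=\int_\R\chi(x)\,\mathfrak p(x)\,dx,\qquad \mathfrak p(x)=\frac{\operatorname{Im}k}{|k-x|^2},\quad\chi=1_{E_+}+1_{E_-},$$
where $E_\pm$ is the union of the intervals with radius $s$ and centers $-(2j+1)\mp b$, $j\ge0$. The sets $E_+$ and $-E_-$ are disjoint, so $\chi(x)+\chi(-x)\le2$. For $x>0$ we have $\chi(x)\le1$, because $E_+\subset(-\infty,0)$, and also $\mathfrak p(x)\ge\mathfrak p(-x)$. Therefore
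$$\pi-\arg L=\int_\R(1-\chi)\mathfrak p\ge\int_0^\infty\bigl(2-\chi(x)-\chi(-x)\bigr)\mathfrak p(-x)\,dx\ge0 .$$
Thus $\operatorname{Im}B\ge0$ in the upper half-plane. Since $B$ is real analytic on $(0,\infty)$ and $B(0+)=0$, it is nondecreasing and nonnegative there. The Nevanlinna representation \cite[Theorem 6.2]{SSV} gives the claim up to an affine term. This term vanishes since $B(0+)=0$ and $B(\lambda)\sim\lambda^s$.
\end{proof}

Next we recall the extension of \cite{CS}. Write $X=(x,z)\in\R^{N+1}_+$, and let $U$ be the Poisson extension of $u$. Wherever $u$ is smooth, $U$ is a weak solution of
$$\operatorname{div}(z^{1-2s}\nabla U)=0,\qquad-z^{1-2s}U_z\big|_{z=0}=\mathsf k_s(-\Delta)^su,$$
with a constant $\mathsf k_s>0$. We use two facts from \cite[Section 2 and Remark 1.9]{JLX} about nonnegative weak solutions of the first equation.
\begin{enumerate}
\item[(H)] If $-z^{1-2s}U_z=a(x)U$ on the flat boundary, then the Harnack inequality and H\"older estimates hold up to this boundary. The constants depend on $a$ only through $\|a\|_\infty$.
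\item[(L)] If $-z^{1-2s}U_z=\mathsf k_sU^p$ on all of $\R^N$ and $1<p<p_S$, then $U\equiv0$.
\end{enumerate}

Let $\cH$ and $\cV$ be the spaces $L^2$ and $H^1$ on the hemisphere $\Sp^N_+$ with the weight $(\mathsf k_s|\Sp^{N-1}|)^{-1}\zeta_{N+1}^{1-2s}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $\cH$. The embedding $\cV\subset\cH$ and the trace map $\cV\to L^2(\Sp)$ are compact, so the form
$$Q(\psi,\phi)=(\nabla\psi,\nabla\phi)+\kappa^2(\psi,\phi)+\mu\int_\Sp\psi\phi$$
has discrete spectrum; see \cite{FF}. The extension of $\Gamma_\mu$ is a multiple of $|X|^{-\kappa+\nu}\psi_0(X/|X|)$, where $\psi_0>0$ is continuous, $\|\psi_0\|=1$, and $\psi_0$ equals a constant $\alpha>0$ on $\Sp$. In polar coordinates, $\cL^s_\mu\Gamma_\mu=0$ becomes $Q(\psi_0,\cdot)=\nu^2(\psi_0,\cdot)$. Since $\psi_0>0$, the number $\nu^2$ is the lowest eigenvalue of $Q$, and it is simple. Its derivative with respect to $\mu$ is therefore $\int_\Sp\psi_0^2=\alpha^2$. As $\mu=-c_s(-\kappa-\nu)$, this gives
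\begin{equation}\label{HF}
2\nu/\alpha^2=c_s'(-\kappa-\nu)\qquad\text{for }\mu>\mu_0 .
\end{equation}

If $\mu>\mu_1$, then $\nu>b$, so $Q_b=Q-b^2(\cdot,\cdot)$ is an equivalent scalar product on $\cV$. Likewise $\|f\|_A^2=\int_\Sp fAf$ is an equivalent norm on $H^s(\Sp)$. Let $\cP f$ be the restriction to $\Sp^N_+$ of the extension of $|x|^{-\beta}f(x/|x|)$. Polar coordinates give, first for smooth $f$ and then by density,
\begin{equation}\label{P}
Q_b(\cP f,\phi)=\int_\Sp\phi\,Af\qquad\text{for }f\in H^s(\Sp),\ \phi\in\cV .
\end{equation}
In particular, $\cP f$ is $Q_b$-orthogonal to all functions with zero trace.

\section{Classification of isolated singularities}\label{s3}

In this section $u$ is a positive solution of \eqref{eq} and $U$ is its extension.

\subsection{A priori bounds}

The first lemma follows from the usual blow-up argument, as in \cite{YZ1}.

\begin{lemma}\label{bound}
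We have $u(x)\le C|x|^{-\beta}$ for $0<|x|\le\frac12$.
\end{lemma}

\begin{proof}
Otherwise $|x_j|^\beta u(x_j)\to\infty$ for some $x_j\to0$. Let $\bar x_j$ maximize $(\frac12|x_j|-|x-x_j|)^\beta u(x)$ on the ball $|x-x_j|\le\frac12|x_j|$. Put $2r_j=\frac12|x_j|-|\bar x_j-x_j|$ and $M_j=u(\bar x_j)$. Then $r_jM_j^{1/\beta}\to\infty$, and on $B_{r_j}(\bar x_j)$ we have $u\le2^\beta M_j$ and $|x|\ge r_j$. Hence the functions $M_j^{-1}U((\bar x_j,0)+M_j^{-1/\beta}X)$ satisfy (H) with a uniformly bounded coefficient on expanding half-balls, and the Hardy part of this coefficient tends to zero. A subsequence converges to a nonzero function as in (L), a contradiction.
\end{proof}

For $t\ge3$ let
$$W(t,\zeta)=e^{-\kappa t}U(e^{-t}\zeta),\qquad y(t)=(W(t),\psi_0),\qquad Z(t)=e^{-bt}y(t).$$
Difference quotients in $t$ and Caccioppoli's inequality show that $W\in H^1_{loc}(\cV)\cap H^2_{loc}(\cH)$. The equation becomes
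\begin{equation}\label{W}
(W'',\phi)=Q(W,\phi)-e^{-(p-1)bt}\int_\Sp W^p\phi\qquad\text{for }\phi\in\cV .
\end{equation}
By Lemma~\ref{bound}, the function $|x|^{2s}u^{p-1}$ is bounded near the origin. Thus (H) and Caccioppoli's inequality give, uniformly for large $t$,
\begin{equation}\label{Har}
W\asymp y(t),\qquad\|W\|_{C^{0,\gamma_0}}+\|W\|_{H^1}\le Cy(t)\qquad\text{on }[t-1,t+1]\times\Sp^N_+ ,
\end{equation}
with some $\gamma_0>0$ and the weighted $H^1$ norm. In particular, $Z(t)\asymp|x|^\beta u(x)$ for $|x|=e^{-t}$, and $Z$ is bounded. Choosing $\phi=\psi_0$ in \eqref{W}, we find
\begin{equation}\label{ode}
y''=(\nu^2-\eps)y,\qquad\eps(t)=\frac{\alpha\, e^{-(p-1)bt}}{y}\int_\Sp W^p\asymp Z^{p-1}.
\end{equation}
The function $\rho=y'/y$ satisfies $\rho'=\nu^2-\rho^2-\eps$ and does not blow up in finite time. Hence
\begin{equation}\label{rho}
\rho\ge-\nu,\qquad\limsup_{t\to\infty}\rho\le\nu .
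\end{equation}

\subsection{Solutions below the nonlinear rate}

\begin{proposition}\label{weak}
If $\mu\le\mu_1$, then $Z\to0$. Whenever $Z\to0$, either $u/\Gamma_\mu$ has a finite positive limit at the origin, or $\mu\le\mu_1$ and the corresponding conclusion (i) or (ii) of Theorem~\ref{thmA} holds.
\end{proposition}

\begin{proof}
If $\nu<b$, then $Z\to0$ by \eqref{rho}. If $\nu=b$, then $Z''+2\nu Z'=-\eps Z\le-cZ^p$, and both $Z$ and $Z'=(\rho-b)Z$ are bounded. So $\int^\infty Z^p<\infty$, and again $Z\to0$.

Now assume that $Z\to0$, so that $\eps\to0$. For large $t$, the derivative $\rho'$ is bounded away from zero while $\rho$ lies in a given compact subset of $\R\setminus\{\pm\nu\}$. Hence $\rho\to\rho_\infty\in\{\pm\nu\}$, and $\rho_\infty\le b$ because $Z$ is bounded. We claim that
\begin{equation}\label{ratio}
W(t)/y(t)\to\psi_0\quad\text{uniformly on }\Sp^N_+ .
\end{equation}
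Let $t_j\to\infty$. By \eqref{Har}, a subsequence of $W(t_j+\cdot)/y(t_j)$ converges locally uniformly to a weak solution of $(W_\infty'',\phi)=Q(W_\infty,\phi)$ on $\R$ with $|W_\infty|\le Ce^{\nu|t|}$. Its coefficient along an eigenfunction with eigenvalue $\nu_i^2>\nu^2$ is a combination of $e^{\pm\nu_it}$, and hence vanishes. Since $(W_\infty(0),\psi_0)=1$, this proves \eqref{ratio}.

If $\rho_\infty<b$, then $\eps$ decays exponentially. The linear equation \eqref{ode} then has a fundamental system asymptotic to $e^{-\nu t},e^{\nu t}$, or to $1,t$ if $\nu=0$. By \eqref{ratio}, $u$ is asymptotic to a positive multiple of $\Gamma_\mu$ or of $\Phi_\mu$. The second case requires $\nu=\rho_\infty<b$.

If $\rho_\infty=b$, then $\nu=b$ and $Z'/Z\to0$. By \eqref{ode} and \eqref{ratio},
$$(e^{2\nu t}Z')'=-(\alpha^{p+1}+o(1))e^{2\nu t}Z^p,\qquad(e^{2\nu t}Z^p)'=(2\nu+o(1))e^{2\nu t}Z^p .$$
L'H\^opital's rule gives $Z'/Z^p\to-\alpha^{p+1}/(2\nu)$. Therefore $(\alpha Z)^{1-p}\sim(p-1)\frac{\alpha^2}{2\nu}\,t$, and (ii) follows from \eqref{HF} and \eqref{ratio}.
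\end{proof}

\subsection{Convergence to a profile}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{weak}, we may assume that $\mu>\mu_1$ and that $Z$ does not tend to zero. The bounded function $w=e^{-bt}W=|X|^\beta U$ satisfies
$$w''+2bw'=E'(w),\qquad E(\psi)=\frac12Q_b(\psi,\psi)-\frac1{p+1}\int_\Sp|\psi|^{p+1}.$$
Hence $\mathcal F=E(w)-\frac12\|w'\|^2$ has the derivative $2b\|w'\|^2$. Its averages over unit intervals are bounded by \eqref{Har}. So $\mathcal F$ has a finite limit $\mathcal F_\infty$, and for large $j$
$$I_j=\int_{3j}^{3j+3}\|w'\|^2\,dt\qquad\text{satisfies}\qquad F_j:=\sum_{i\ge j}I_i<\infty .$$
By \eqref{Har}, the set $\Omega$ of uniform limit points of $w(t)|_\Sp$ as $t\to\infty$ is compact and connected. Limits of translates of $w$ are stationary solutions, so by \eqref{P} each $\omega\in\Omega$ solves \eqref{prof}. By \eqref{Har}, $\omega$ is zero or positive. In the second case it is a profile, and $a_0\int\omega=\int\omega^p$ gives $\max\omega^{p-1}\ge a_0$. As $\Omega\neq\{0\}$ is connected, it consists of profiles.

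The function $w'$ solves a linear equation with the bounded boundary coefficient $pw^{p-1}-\mu$. By Caccioppoli's inequality, there are $t_j\in[3j+1,3j+2]$ with
$$\|w'(t_j)\|^2+\|w''(t_j)\|^2+\|E'(w(t_j))\|_{\cV^*}^2\le CI_j .$$
In particular $E(w(t_j))\to\mathcal F_\infty$. Lemma~\ref{LS} in the appendix shows that $E(\cP\omega)=\mathcal F_\infty$ for each limit point $\omega$ of $w(t_j)|_\Sp$. We cover the compact set of these points by finitely many neighborhoods from that lemma. This yields $\gamma\in[1,2)$ with $|E(w(t_j))-\mathcal F_\infty|^\gamma\le CI_j$ for large $j$. Consequently
$$2bF_{j+1}\le\mathcal F_\infty-\mathcal F(t_j)\le CI_j^{1/\gamma},\qquad\text{and so}\qquad F_j^\gamma\le CI_j .$$
If $F_j>0$, it follows that
$$I_j^{1/2}\le CI_jF_j^{-\gamma/2}\le C\int_{F_{j+1}}^{F_j}x^{-\gamma/2}\,dx .$$
Since $\gamma<2$, summation gives $\int^\infty\|w'\|\,dt<\infty$. Thus $w(t)$ converges in $\cH$, and then uniformly by \eqref{Har}.
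\end{proof}

\section{Rigidity of profiles}\label{s4}

\subsection{The case $\mu\le0$}

Here we use moving spheres in integral form \cite{Li}, with centers away from the pole as in \cite{JLXu}.

\begin{proof}[Proof of Theorem~\ref{thmB}(i)]
Since $L(0)=-\mu_1>0$, we have $\beta<N-2s$. So for a profile $\omega$, the function $u=|x|^{-\beta}\omega$ is the Riesz potential of $g=u^p+|\mu||x|^{-2s}u$. Fix $e\in\Sp$ and $r\in(0,1)$. On $\Sigma_r=\{|x-e|>r\}\setminus\{0\}$ put
$$j=\frac r{|x-e|},\quad x^r=e+j^2(x-e),\quad u_r(x)=j^{N-2s}u(x^r),\quad g_r(x)=j^{N+2s}g(x^r).$$
Then, with a constant $c>0$,
$$u(x)-u_r(x)=c\int_{\Sigma_r}\Bigl(|x-\xi|^{2s-N}-j(x)^{N-2s}|x^r-\xi|^{2s-N}\Bigr)(g-g_r)(\xi)\,d\xi .$$
The kernel is positive, and it vanishes with positive radial derivative on $|x-e|=r$. Since $|x^r|^2-j^2|x|^2=(1-j^2)(1-r^2)>0$ and $p<p_S$, we have $g_r<u_r^p+|\mu||x|^{-2s}u_r$ in $\Sigma_r$.

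For small $r$ we have $u\ge u_r$ in $\Sigma_r$. Indeed, $|x-e|^\kappa u$ increases along rays from $e$ near $e$, and $u\ge c|x-e|^{2s-N}$ away from $e$. Suppose now that $u\ge u_r$ for some $r<1$. Then $g>g_r$, so $u>u_r$ in $\Sigma_r$, and by Fatou's lemma $u-u_r$ has positive radial derivative on $|x-e|=r$. Also $u/u_r\to\infty$ at $0$ and at $\infty$, locally uniformly in $r$. Hence the inequality persists for slightly larger radii, and so it holds up to $r=1$.

For $r=1$ we take $x=\eps\theta$ with $\theta\in\Sp$, $\theta\cdot e<0$, and let $\eps\to0$. This gives $\omega(\theta)\ge\omega(\theta-2(\theta\cdot e)e)$. As $e$ is arbitrary, $\omega$ is constant.
\end{proof}

\subsection{A resolvent inequality}

From now on, derivatives and integrals without a specified measure refer to $\Sp$. Let
$$\vartheta=\frac{(d-1)^2}{d(d+2)}=\frac{(N-2)^2}{N^2-1}.$$

\begin{lemma}\label{res}
Let $f>0$ be smooth, $\tau>0$ and $v=\tau(\tau-\Delta)^{-1}f$. Then
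$$\int(f-v)\frac{|\nabla f|^2}f\le\sum_{m\ge2}\lambda_m(\lambda_m-d)\,\frac{\lambda_m-d+\vartheta(\tau+d)^2/\tau}{(\tau+\lambda_m)^2}\,\|f_m\|_2^2 .$$
\end{lemma}

\begin{proof}
By the maximum principle, $v>0$. Put
$$T_1=\int\bigl((\Delta v)^2-d|\nabla v|^2\bigr),\qquad T_2=-\int\frac{\Delta v\,|\nabla v|^2}v,\qquad T_3=\int\frac{|\nabla v|^4}{v^2}.$$
We first recall the local estimate of \cite{BE}. Let $M_1$ and $M_2$ be the trace-free parts of $\nabla^2v$ and of $\nabla v\otimes\nabla v/v$. Bochner's formula and an integration by parts give
$$\int|M_1|^2=\tfrac{d-1}dT_1,\qquad\int|M_2|^2=\tfrac{d-1}dT_3,\qquad\int M_1:M_2=\tfrac{d+2}{2d}T_2+\tfrac12T_3 .$$
The last integral is at most $\frac{d-1}d\sqrt{T_1T_3}\le\frac12T_3+\frac{(d-1)^2}{2d^2}T_1$. Hence $T_2\le\vartheta T_1$, also if $d=1$.

Now let $h=1+d/\tau$. We have, pointwise,
$$\frac vf|\nabla f|^2\ge2h\,\nabla f\cdot\nabla v-h^2\frac fv|\nabla v|^2,\qquad\frac fv=1-\frac{\Delta v}{\tau v}.$$
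Therefore
$$\int(f-v)\frac{|\nabla f|^2}f\le\int|\nabla(f-hv)|^2+\frac{h^2}\tau T_2\le\int|\nabla(f-hv)|^2+\frac{\vartheta h^2}\tau T_1 .$$
The claim follows since $v_m=\frac\tau{\tau+\lambda_m}f_m$ and $(f-hv)_m=\frac{\lambda_m-d}{\tau+\lambda_m}f_m$.
\end{proof}

For $\lambda>d$ we define, using Lemma~\ref{cbf},
\begin{align*}
D(\lambda)&=\int\frac{\tau\,d\mathfrak m(\tau)}{(\tau+\lambda)(\tau+d)}=\frac{B(\lambda)-B(d)}{\lambda-d},\\
H(\lambda)&=\int\frac{\lambda-d+\vartheta(\tau+d)^2/\tau}{(\tau+\lambda)^2}\,d\mathfrak m(\tau)\\
&=\vartheta B'(\lambda)+(\lambda-d+2\vartheta d)\frac{B(\lambda)-\lambda B'(\lambda)}{\lambda^2}+\vartheta d^2\,\frac{\lambda B'(0)-2B(\lambda)+\lambda B'(\lambda)}{\lambda^3}.
\end{align*}
If $N=2$, the terms containing $\vartheta=0$ are omitted. If $N\ge3$, then $B'(0)$ is finite. Both functions are explicit by \eqref{L}. The condition in Theorem~\ref{thmB} is
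\begin{equation}\label{R}
p\,H(\lambda_m)<D(\lambda_m)\qquad\text{for all integers }m\ge2 .\tag{R}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmB}(ii)]
Let $\omega$ be a profile. By \eqref{prof},
$$\int\nabla A\omega\cdot\nabla\omega=p\int A\omega\,\frac{|\nabla\omega|^2}\omega .$$
By Lemma~\ref{cbf}, $A\omega=a_0\omega+\int\bigl(\omega-\tau(\tau-\Delta)^{-1}\omega\bigr)d\mathfrak m(\tau)$, with convergence in $L^2(\Sp)$. We insert this on the right and apply Lemma~\ref{res} for each $\tau$. The result is
$$\sum_{m\ge1}\lambda_m\bigl(B(d)-(p-1)a_0\bigr)\|\omega_m\|_2^2+\sum_{m\ge2}\lambda_m(\lambda_m-d)\bigl(D(\lambda_m)-pH(\lambda_m)\bigr)\|\omega_m\|_2^2\le0 .$$
Here $B(d)-(p-1)a_0=(p-1)(\mu_*-\mu)\ge0$. By \eqref{R}, $\omega_m=0$ for $m\ge2$. Thus $\omega=\omega_0+\ell\cdot\theta$ with $\ell\in\R^N$, and $\omega^p=A\omega$ is an affine function of $\ell\cdot\theta$ as well. As $p>1$, this forces $\ell=0$.
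\end{proof}

\subsection{Verification of condition (R)}

It remains to prove the last two assertions of Theorem~\ref{thmB}.

\begin{lemma}\label{mono}
Suppose that $z:=k_0-b>0$, and let $\Lambda=k_0^2-b^2$. Then there is $s_0\in(0,s)$ with $s_0\ge s\bigl(1-\frac{1-s^2}{3z^2}\bigr)$ such that $(\lambda+\Lambda)^{1-s_0}B'(\lambda)$ is nondecreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Here $L>0$ and $\lambda+\Lambda=k^2-b^2$. By \eqref{Lk} and Gauss' integral for $\Gamma'/\Gamma$,
$$S(\lambda):=(\lambda+\Lambda)\frac{B'(\lambda)}L=\int_0^\infty\frac{\sinh st}{\sinh t}\,\varrho_k(t)\,dt,\qquad\varrho_k(t)=\frac{k^2-b^2}ke^{-kt}\cosh bt .$$
Each $\varrho_k$ is a probability density. The function $\sinh st/\sinh t$ decreases in $t$, and so does $\varrho_{k'}/\varrho_k$ for $k'>k$. By Chebyshev's integral inequality, $S$ is nondecreasing. Let $s_0=S(0)$. Then $L/(\lambda+\Lambda)^{s_0}$ is nondecreasing, and so is its product with $S$, which is the function in question.

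Finally, the product formula for $\sinh$ gives $\frac{\sinh st}{\sinh t}\ge s(1-\frac{1-s^2}6t^2)$. The density $\varrho_{k_0}$ is a mixture of exponential densities with rates $k_0\pm b$, so $\int t^2\varrho_{k_0}\le2/z^2$. This gives the lower bound for $s_0$.
\end{proof}

\begin{proof}[Proof that \eqref{range} implies \eqref{R}]
Put $c=1-\vartheta=\frac{4N-5}{N^2-1}\ge\frac4{N+2}$. By \eqref{range}, $sN\ge40$ and $z\ge9+\frac12(1-s)N$. We first show that
\begin{equation}\label{two}
pcs_0>p-1\qquad\text{and}\qquad pc>p-1+\frac{d(1-s_0)}\Lambda .
\end{equation}
We multiply both inequalities by $\beta$, using $(p-1)\beta=2s$ and $p\beta=\frac N2+b+s$. The first one follows from $(N+2b)(1-\frac{1-s^2}{3z^2})>N+2$. This holds because $2b\ge20$ and
$$(N+2b)\frac{1-s^2}{3z^2}\le\frac{4(1-s)N}{3z^2}\le\frac8{3z}<1 .$$
For the second one, note that $1-s_0\le(1-s)(1+\frac2{3z^2})\le\frac{(1-s)z}{z-1/2}$, that $\Lambda=z(k_0+b)$, and that $d\beta/(k_0+b)\le N+1$. Hence
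$$\frac{d\beta(1-s_0)}\Lambda\le\frac{2(1-s)(N+1)}{N-3-2b},\qquad\text{whereas}\qquad cp\beta-2s\ge\frac{2((1-s)N+2b)}{N+2}.$$
It is therefore enough that $2b(sN-3-2b)>(1-s)(6N+2)$. Both factors on the left are at least $17/s$, and their sum is at least $\frac{37}{40}sN$. So the product exceeds $7N$, and \eqref{two} is proved.

By \eqref{two} we have $p\vartheta<1$. Since $\frac{\tau(\tau+\lambda)}{\tau+d}\ge\tau+(\lambda-d)(1-\frac d\tau)$ for $\lambda>d$, we obtain
\begin{align*}
D(\lambda)-pH(\lambda)&\ge\int\frac{(1-p\vartheta)\tau-(p-1)\lambda-2d-d\lambda/\tau}{(\tau+\lambda)^2}\,d\mathfrak m(\tau)\\
&=pcB'(\lambda)-(p-1)\frac{B(\lambda)}\lambda-d\,\frac{B'(0)-B'(\lambda)}\lambda .
\end{align*}
Let $T=1+\lambda/\Lambda$ and $\eta=\frac{T^{1-s_0}-1}{T-1}\in(0,1-s_0)$. Lemma~\ref{mono} gives $B'(0)\le T^{1-s_0}B'(\lambda)$ and, after integration, $s_0B(\lambda)\le\Lambda(T-T^{1-s_0})B'(\lambda)$. Thus
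$$\frac{D(\lambda)-pH(\lambda)}{B'(\lambda)}\ge pc-(p-1)\frac{1-\eta}{s_0}-\frac{d\eta}\Lambda .$$
The right side is affine in $\eta$, and by \eqref{two} it is positive for $\eta=0$ and for $\eta=1-s_0$.
\end{proof}

\begin{proof}[Proof of \eqref{R} for $s$ close to $1$]
Fix $N$ and $p$ as in the last assertion of Theorem~\ref{thmB}. Stirling's formula is locally uniform in $(s,\beta)$, including $s=1$. So $H/D$ is jointly continuous in $\lambda\in[\lambda_2,\infty]$ and in $s\le1$ near $1$, with the value $\vartheta s+1-s$ at $\lambda=\infty$. For $s=1$ we have $B(\lambda)=\lambda$, hence $H/D\equiv\vartheta$. The claim follows since $p\vartheta\le\frac{N^2-4}{N^2-1}<1$.
\end{proof}

\begin{remark}\label{ex}
Let $N=3$, $s=\frac12$ and $p=\frac53$. Then $B(\lambda_m)=m$. With $n=m+1\ge3$, we find $D=\frac1{n+1}$ and $(2n-1)H=\frac98-\frac1n-\frac3{2n^2}+\frac1{n^3}$. So \eqref{R} follows from $\frac n8+\frac{25}{6n}>\frac{29}{24}$. As $pH/D\to\frac{15}{16}$ for $m\to\infty$, the continuity argument above shows that \eqref{R} also holds for all nearby $(s,p)$.
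\end{remark}

\section{Least energy profiles and symmetry breaking}\label{s5}

Let $\sigma=\frac{d(p-1)}{2(p+1)}=\frac{(N-1)s}{N+2b}$, so that $0<\sigma<\min\{s,\frac d2\}$ and $p+1=\frac{2d}{d-2\sigma}$. The sharp Sobolev inequality on $\Sp$ \cite{Lieb,Be} states that
\begin{equation}\label{Sob}
\|f\|_{p+1}^2\le\sum_{m\ge0}\gamma_m\|f_m\|_2^2,\qquad\gamma_m=\prod_{j=0}^{m-1}\frac{j+\frac d2+\sigma}{j+\frac d2-\sigma},
\end{equation}
with equality for $f^\eps=(1-\eps\theta_1)^{-d/(p+1)}$, $|\eps|<1$. We have $\gamma_0=1$, $\gamma_1=p$ and
\begin{equation}\label{gam}
\gamma_{m+2}-\gamma_{m+1}=r_m(\gamma_{m+1}-\gamma_m),\qquad r_m=\frac{m+\frac d2+\sigma}{m+\frac d2+1-\sigma}.
\end{equation}
Since $r_0=\frac{(N-1)p}{N+p}$, condition \eqref{G} is the case $m=0$ of
\begin{equation}\label{Gm}
L(m+2)-L(m+1)\ge r_m\bigl(L(m+1)-L(m)\bigr).
\end{equation}

\begin{lemma}\label{modes}
\begin{enumerate}
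\item[(i)] If \eqref{Gm} holds for $m=0$, then it holds for all integers $m\ge0$.
\item[(ii)] If $2b\ge s(N+1)+1$, then \eqref{Gm} fails for $m=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=m+\frac N2$, and recall that $b<\frac N2+s$. Put
$$T=4^{s-1}\prod_\pm\frac{\Gamma(\frac{y+s\pm b}2)}{\Gamma(\frac{y+2-s\pm b}2)}>0,\qquad
\Pi(y)=4\prod_\pm\frac{\Gamma(\frac{y+1+s\pm b}2)\Gamma(\frac{y+2-s\pm b}2)}{\Gamma(\frac{y+s\pm b}2)\Gamma(\frac{y+1-s\pm b}2)}.$$
Then $L(m)=((y-s)^2-b^2)T$, $L(m+1)=\Pi(y)T$ and $L(m+2)=((y+s)^2-b^2)T$. Inserting these values, we see that \eqref{Gm} is equivalent to $R(y)\le\delta$, where
$$R=\Pi-P,\qquad P(y)=y^2-b^2+s(1-s),\qquad\delta=2s(s-\sigma)=2s^2\,\frac{2b+1}{N+2b}.$$
The functional equation of $\Gamma$ gives
$$\Pi(y)\Pi(y+1)=\bigl((y+s)^2-b^2\bigr)\bigl((y+1-s)^2-b^2\bigr)=P(y)P(y+1)+K$$
with $K=(4b^2-1)s(1-s)$. Using this at $y$ and at $y+1$, we get
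\begin{equation}\label{K}
K=R(y)\Pi(y+1)+P(y)R(y+1)=R(y+2)\Pi(y+1)+P(y+2)R(y+1).
\end{equation}
Since $\Pi>0$ on $[\frac N2+1,\infty)$, it follows that
\begin{equation}\label{rec}
R(y)=R(y+2)+g(y+1),\qquad g(y)=\frac{4y}{\Pi(y)}R(y).
\end{equation}
By Stirling's formula, $\Pi(y)\sim y^2$ has an asymptotic expansion in integer powers of $y$. Then \eqref{K} forces
$$R(y)=\tfrac K2y^{-2}+O(y^{-3}),\qquad R(y)-R(y+1)=Ky^{-3}+O(y^{-4}).$$
So if $K\ne0$, backward induction in \eqref{rec} shows that $R(y)$ has the sign of $K$ for all $m\ge0$. If $K=0$, then $b=\frac12$ and $\Pi=P$ by inspection. In particular, \eqref{Gm} always holds for $b\le\frac12$.

Let $b>\frac12$. For $y\ge\frac N2+1$, Gauss' integral gives
$$\frac{\Pi'(y)}{\Pi(y)}=2\int_0^\infty e^{-yt}\,\frac{\cosh bt\,\cosh(s-\frac12)t}{\cosh(t/2)}\,dt\ge\frac2y,$$
so $y/\Pi(y)$ decreases. By \eqref{rec},
$$R(y)-R(y+1)=\bigl(R(y+2)-R(y+3)\bigr)+\bigl(g(y+1)-g(y+2)\bigr).$$
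A second backward induction therefore yields $R(y)>R(y+1)>0$ for all $m\ge0$. This proves (i).

For (ii), let $y=\frac N2$ and suppose that $R(y)\le\delta$. Then $0<R(y+1)<\delta$, and \eqref{K} gives
\begin{equation}\label{con}
K\le\delta P(y+1)+(P(y)+\delta)R(y+1)\le\delta\max\{P(y+1),\,P(y+1)+P(y)+\delta\}.
\end{equation}
Write $\xi=2b$. The hypothesis means $s(N+2-\xi)\le(1-s)(\xi-1)$, and it implies $\xi\ge1+3s$. Let $\Theta=2sK/\delta=(1-s)(\xi-1)(N+\xi)$. Using $\delta<2s^2$, we find
$$2s\bigl(P(y+1)+P(y)+\delta\bigr)<s\bigl[(N+\xi)(N+2-\xi)+2+4s-2\xi\bigr]<\Theta .$$
Using $(\xi-1)(N+\xi-2)>4s^2$, we also find
$$2sP(y+1)\le\tfrac12(1-s)(\xi-1)(N+\xi+2)+2s^2(1-s)<\Theta .$$
These two inequalities contradict \eqref{con}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\mu>\mu_1$. Since $\sigma<s$, the embedding $H^s(\Sp)\subset L^{p+1}(\Sp)$ is compact. So the quotient
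\begin{equation}\label{quot}
\|f\|_A^2/\|f\|_{p+1}^2,\qquad f\in H^s(\Sp)\setminus\{0\},
\end{equation}
has a minimizer $f$. By \eqref{P}, $\||f|\|_A^2\le Q_b(|\cP f|,|\cP f|)=\|f\|_A^2$, so we may take $f\ge0$. By elliptic regularity and (H), a multiple of $f$ is a profile. Constants give the value $a_0=\mu-\mu_1$ in \eqref{quot}. Hence minimizers are constant for $\mu<\msym$ and nonconstant for $\mu>\msym$, where
\begin{equation}\label{msym}
\msym-\mu_1=\inf\Bigl\{\frac{\sum_mB(\lambda_m)\|f_m\|_2^2}{\|f\|_{p+1}^2-\|f\|_2^2}\ :\ 0\le f\in H^s(\Sp)\text{ nonconstant}\Bigr\}.
\end{equation}
Put $q_m=B(\lambda_m)/(\gamma_m-1)$ for $m\ge1$. Then $q_1=\mu_*-\mu_1$, and $q_m\asymp m^{2(s-\sigma)}$. By \eqref{Sob},
$$\msym-\mu_1\ge\inf_{m\ge1}q_m>0 .$$
For $f=f^\eps$, the quotient in \eqref{msym} is the mean of the $q_m$ with the weights $(\gamma_m-1)\|f^\eps_m\|_2^2$. By Taylor expansion, $\|f^\eps_1\|_2\asymp\eps$, $\|f^\eps_2\|_2\asymp\eps^2$ and $\|\sum_{m\ge3}f^\eps_m\|_{H^s}=O(\eps^3)$. So this mean equals
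$$q_1+c\,(q_2-q_1)\eps^2+o(\eps^2)\qquad\text{as }\eps\downarrow0,\text{ with some }c>0 .$$
Thus $\msym\le\mu_*$, with strict inequality if $q_2<q_1$, that is, if \eqref{G} fails.

If \eqref{G} holds, then Lemma~\ref{modes}(i) and \eqref{gam} give $L(m+1)-L(m)\ge q_1(\gamma_{m+1}-\gamma_m)$ for all $m\ge0$. Summing, we get $q_m\ge q_1$ for all $m$, and so $\msym=\mu_*$. This proves (i), and (ii) follows from Lemma~\ref{modes}(ii).

Finally, let $p\downarrow\bar p=1+\frac{2s}N$, so that $\beta\uparrow N$. Then $L(0)\to-\infty$, whereas $|L(m)|\le Cm^{2s}$ uniformly for $m\ge1$. For fixed $f$, \eqref{msym} therefore gives
$$\limsup_{p\downarrow\bar p}\frac{\msym-\mu_1}{\mu_*-\mu_1}\le\frac{(\bar p-1)\|f\|_2^2}{\|f\|_{\bar p+1}^2-\|f\|_2^2}.$$
The right side is arbitrarily small if $f$ has small support. This proves (iii).
\end{proof}

\section{Appendix. A \L ojasiewicz--Simon inequality}

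We adapt the finite-dimensional reduction of \cite{Sim} to the functional $E$ of Section~\ref{s3}.

\begin{lemma}\label{LS}
Let $\mu>\mu_1$ and let $\omega$ be a profile. There are $\eta,C>0$ and $\gamma\in[1,2)$ such that
$$|E(\psi)-E(\cP\omega)|^\gamma\le C\|E'(\psi)\|_{\cV^*}^2$$
for all $\psi\in\cV$ with continuous trace and $\|\psi-\omega\|_{C(\Sp)}+\|E'(\psi)\|_{\cV^*}<\eta$.
\end{lemma}

\begin{proof}
Let $J=E\circ\cP$. Its gradient with respect to $\|\cdot\|_A$ at $f>0$ is $M(f)=f-A^{-1}f^p$. Write $\psi=\cP f+\psi^\circ$, where $f$ is the trace of $\psi$. If $\cV$ is normed by $Q_b$, then \eqref{P} gives
$$E(\psi)=J(f)+\tfrac12Q_b(\psi^\circ,\psi^\circ),\qquad\|E'(\psi)\|_{\cV^*}^2=\|M(f)\|_A^2+Q_b(\psi^\circ,\psi^\circ).$$
It thus suffices to prove that $|J(f)-J(\omega)|^\gamma\le C\|M(f)\|_A^2$. Since $f-\omega=M(f)+A^{-1}(f^p-\omega^p)$, the function $f$ is close to $\omega$ in $\mathcal X=H^s(\Sp)\cap C(\Sp)$ when $\eta$ is small.

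The operator $A^{-1}$ is compact from $C(\Sp)$ to $\mathcal X$. As $\omega>0$, the maps $J$ and $M$ are analytic near $\omega$ in $\mathcal X$. The operator $M'(\omega)$ is self-adjoint with respect to $\|\cdot\|_A$, and its kernel $\mathcal K$ is a finite-dimensional space of smooth functions. Let $\pi$ be the orthogonal projection onto $\mathcal K$, and put $\mathcal N(f)=M(f)+\pi(f-\omega)$. Then $\mathcal N'(\omega)$ is an injective compact perturbation of the identity, so it is invertible both in $\mathcal X$ and in $H^s(\Sp)$. Hence $\mathcal N$ has an analytic local inverse $\Psi$ in $\mathcal X$. For $f,g$ near $\omega$, we have $f^p-g^p=(p\omega^{p-1}+o(1))(f-g)$ uniformly on $\Sp$, and therefore
$$\|f-g\|_A\le C\|\mathcal N(f)-\mathcal N(g)\|_A,\qquad\|M(f)-M(g)\|_A\le C\|f-g\|_A .$$

Take $g=\Psi(\xi)$ with $\xi=\pi(f-\omega)$. Then $\mathcal N(f)-\mathcal N(g)=M(f)$, so that
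$$\|M(g)\|_A\le C\|M(f)\|_A,\qquad|J(f)-J(g)|\le C\|M(f)\|_A^2 .$$
The function $\mathfrak j=J\circ\Psi|_{\mathcal K}$ is analytic, with $|\nabla\mathfrak j(\xi)|\le C\|M(g)\|_A$. The finite-dimensional \L ojasiewicz inequality gives $|\mathfrak j(\xi)-\mathfrak j(0)|^\gamma\le C|\nabla\mathfrak j(\xi)|^2$ near $0$ for some $\gamma\in[1,2)$. Since $\mathfrak j(\xi)=J(g)$ and $\mathfrak j(0)=J(\omega)$, the claim follows.
\end{proof}

\end{document}
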